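# A short proof of the FPTAS for arbitrage-free data pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Jin, Fu, Liu and Ren gave an additive FPTAS for selling information to a buyer who may combine any number of purchases, when the numbers of types and actions are constant. We prove their theorem in about a page, using one linear program. The idea is to draw each product's signal only once, so that repeated purchases are useless. For finite state spaces the same program solves the problem with no loss of revenue. When the prior has atoms, both their algorithm and ours subdivide states. In a separate section we show that this is unavoidable unless P = NP.

## 1. The theorem

### The model

We use the model of Wu et al. [1]. A state $\omega$ is drawn from a probability space $(\Omega,\mu)$. The buyer has type $i\in[n]$ with probability $\lambda_i$. He chooses an action $a$ from a set $A$ of size $m$ and receives a measurable payoff $u_i(\omega,a)\in[0,1]$.

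An *experiment* $E$ is a Markov kernel from states to signals. Let $W_i(E)$ be the largest expected payoff that type $i$ can obtain by acting on the signal of $E$.

A *direct menu* assigns each type $i$ an experiment $E_i$ and a price $t_i\ge0$. The buyer may purchase any *bundle*, that is, any finite multiset $J$ of indices. He then pays $t(J)=\sum_{j\in J}t_j$ and receives one signal per purchase, independently given the state. Call this combined experiment $E_J$. The menu is *arbitrage-free* (AF) if

$$
W_i(E_i)-t_i\ \ge\ W_i(E_J)-t(J)\qquad\text{for all types } i \text{ and bundles } J .
$$

Its revenue is $\sum_i\lambda_it_i$. Let $\mathrm{OPT}$ be the supremum of the revenue over AF direct menus. This is the value of Program (3) in [1]. The empty bundle shows that $\mathrm{OPT}\le1$.

We keep the two conventions under which [1] proves its theorem.

* **Splitting** ([1], Lemma 3.4(ii) and the text after it). The seller groups states into cells and may split each cell into finitely many pieces in prescribed proportions. If $\mu$ is atomless, the pieces are measurable subsets of the cell. If $\mu$ has atoms, each state $\omega$ in the cell is divided in these proportions into substates $(\omega,\ell)$ with the same payoffs. The menu is then defined on the substates.
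* **Integration** ([1], Remark 3.5 and lines 4 and 8 of Algorithm 1). Integrals of the payoffs over cells and pieces are treated as exactly available. The cost of integration is not counted.

**Theorem 1** ([1], Theorem 3.3). *Given $\varepsilon\in(0,1]$, one can compute an AF direct menu with revenue at least $\mathrm{OPT}-\varepsilon$ in time $(2/\varepsilon)^{O(nm)}$.*

This is the bound $(1/\varepsilon)^{O(nm)}$ of [1], written so that it also makes sense near $\varepsilon=1$.

### Previous work

The only earlier proof I know is the one in [1]. After two revelation principles, it restricts attention to bundles of $O(1/\varepsilon)$ items. It describes these bundles by the convex hull of all monomial vectors of degree $O(1/\varepsilon)$ in the signal probabilities. It optimizes over this body by the ellipsoid method, with a weak separation oracle obtained from real algebraic geometry. It then recovers a menu by Carathéodory's theorem, deletes the cheap products, and discounts the rest.

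### What is new

We take as our variable the *joint* law of one recommended action for each type. Any AF menu yields such a law: buy every product once. Conversely, splitting realizes any such law by deterministic products, and a second copy of a deterministic product is worthless. So only the $2^n$ bundles without repetition matter, and their constraints form a linear program.

This removes the bundle truncation, the monomial body, the separation oracle, Carathéodory's theorem and the deletion of cheap products. The proof, in Section 2, uses no lemma of [1]. Its only outside ingredient is that rational linear programs can be solved in polynomial time [2].

Section 3 contains two further new results, neither of which is needed for Theorem 1. They are an exact algorithm for finite $\Omega$ and a proof that the splitting convention cannot be dropped.

### Borrowed ideas

The cells and the final discount are as in [1]. The discount argument is usually attributed to Nisan [3, 4]; see also [5]. Action recommendations and linear programs are standard when the buyer makes a single purchase [6, 7]. Fixing the noise once to defeat repeated queries is known as memoization in the privacy literature [8].

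## 2. Proof of Theorem 1

Put $\eta=\varepsilon/2$ and $\beta=\varepsilon^2/16$.

**Cells.** Partition $[0,1]^{nm}$ into $C=\lceil2/\beta\rceil^{nm}$ boxes of side at most $\beta/2$. A *cell* $g$ is the set of states whose payoff vector $(u_i(\omega,a))_{i,a}$ lies in a given box. Let $M_{g,i,a}$ be $\int_g u_i(\omega,a)\,d\mu$, rounded to $O(\log(C/\beta))$ bits with error at most $\beta/(2C)$.

A *scheme* $x$ assigns to each cell $g$ a probability distribution $x_g$ on $A^n$. A random vector $\sigma\in A^n$, jointly distributed with $\omega$, *follows* $x$ if $\Pr[\omega\in g,\ \sigma=s]=\mu(g)\,x_g(s)$ for all $g$ and $s$. For a decision rule $f:A^n\to A$, define

$$
P_i(x,f)=\sum_{g}\sum_{s\in A^n}x_g(s)\,M_{g,i,f(s)} .
$$

Whenever $\sigma$ follows $x$,

$$
\bigl|\,\mathbb E\,u_i(\omega,f(\sigma))-P_i(x,f)\,\bigr|\le\beta. \tag{1}
$$

Indeed, replacing each $u_i(\cdot,a)$ by its average on each cell changes the expectation by at most $\beta/2$. The result is $P_i(x,f)$ with unrounded integrals, and rounding costs at most another $\beta/2$.

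**The linear program.** For $S\subseteq[n]$, let $F_S$ be the set of rules that depend only on $s_S=(s_j)_{j\in S}$. Let $\pi_i$ be the rule $\pi_i(s)=s_i$. Maximize $\sum_i\lambda_it_i$ over schemes $x$ and prices $t\ge0$, subject to

$$
P_i(x,\pi_i)-t_i\ \ge\ \max_{f\in F_S}P_i(x,f)-t(S)-2\beta
\qquad(i\in[n],\ S\subseteq[n]). \tag{2}
$$

The maximum in (2) equals

$$
\sum_{r\in A^S}\ \max_{a\in A}\ \sum_g\ \sum_{s:\,s_S=r}x_g(s)\,M_{g,i,a}.
$$

Replace each inner maximum by a new variable that is bounded below by its $m$ arguments. This gives a linear program with $Cm^n+n+n(m+1)^n$ variables and total size $(2/\varepsilon)^{O(nm)}$. The constraints for $S=\varnothing$ bound its objective.

**Step 1: the optimum is at least OPT.** Take any AF direct menu $(E_i,t_i)_i$ and buy each product once. Let $\sigma_i$ be the action that type $i$ optimally takes on the signal of $E_i$. Let $x_g$ be the law of $\sigma=(\sigma_1,\dots,\sigma_n)$ given $\omega\in g$, chosen arbitrarily if $\mu(g)=0$. Then $\sigma$ follows $x$.

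A buyer of the bundle $S$ can compute $\sigma_S$. So for every $f\in F_S$,

$$
\mathbb E\,u_i(\omega,\sigma_i)-t_i
=W_i(E_i)-t_i
\ \ge\ W_i(E_S)-t(S)
\ \ge\ \mathbb E\,u_i(\omega,f(\sigma))-t(S).
$$

By (1), the pair $(x,t)$ satisfies (2).

**Step 2: realize the solution deterministically.** Now let $(x,t)$ be an optimal solution. Split each cell $g$ into pieces indexed by $s\in A^n$, in the proportions $x_g(s)$. Let $\sigma$ be the index of the piece containing the state. Then $\sigma$ is a function of the state, and it follows $x$.

Let $D_S$ be the deterministic experiment that reveals $\sigma_S$. Since $W_i(D_S)=\max_{f\in F_S}\mathbb E\,u_i(\omega,f(\sigma))$, inequalities (1) and (2) give

$$
W_i(D_{\{i\}})-t_i\ \ge\ W_i(D_S)-t(S)-4\beta
\qquad(i\in[n],\ S\subseteq[n]). \tag{3}
$$

**Step 3: discount.** For each $i$, choose $S_i\subseteq[n]$ to maximize $W_i(D_S)-(1-\eta)\,t(S)$. Output the menu that gives type $i$ the experiment $D_{S_i}$ at price $(1-\eta)\,t(S_i)$.

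This menu is AF. A bundle $J$ of its products reveals exactly $\sigma_U$, where $U=\bigcup_{j\in J}S_j$, and costs at least $(1-\eta)\,t(U)$. By the choice of $S_i$, type $i$ does not prefer it.

To bound the revenue, note that the choice of $S_i$ also gives

$$
W_i(D_{S_i})-(1-\eta)\,t(S_i)\ \ge\ W_i(D_{\{i\}})-(1-\eta)\,t_i .
$$

Adding (3) with $S=S_i$ yields $\eta\,t(S_i)\ge\eta\,t_i-4\beta$. By Step 1, the revenue is therefore at least

$$
(1-\eta)\Bigl(\mathrm{OPT}-\frac{4\beta}{\eta}\Bigr)\ \ge\ \mathrm{OPT}-\eta-\frac{4\beta}{\eta}\ =\ \mathrm{OPT}-\varepsilon .
$$

The algorithm solves one linear program. It then computes the $n2^n$ numbers $W_i(D_S)$ from the payoff integrals over the $Cm^n$ pieces. Both tasks take time $(2/\varepsilon)^{O(nm)}$. ∎

## 3. Two complements

### An exact algorithm for finite state spaces

An *extension* of $\Omega$ is a space of states $(\omega,\ell)$ in which $\omega$ has law $\mu$ and the payoffs ignore $\ell$. Splitting produces such a space.

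**Corollary 2.** *Let $\Omega$ be finite and the data rational. In time polynomial in the input length and $(m+1)^n$, one can compute a menu that is optimal among all AF direct menus on all extensions of $\Omega$. In particular, its revenue is at least $\mathrm{OPT}$.*

*Proof.* Use singleton cells and do not round. Then (1) holds with $\beta=0$, and we solve (2) with $\beta=0$. Step 1 applies unchanged to a menu on any extension. By (3), the deterministic menu $(D_{\{i\}},t_i)_i$ is already AF. ∎

This algorithm is polynomial as soon as $n$ is constant, even if $m$ is not.

### Splitting is necessary

The splitting convention appears in the proof in [1], though not in the wording of its Theorem 3.3. The next result shows that it has to be read as part of that theorem.

**Theorem 3.** *Fix $n=5$ and $m=3$, and let $\Omega$ be finite and given explicitly. Unless $\mathrm P=\mathrm{NP}$, no algorithm polynomial in the input length and $1/\varepsilon$ always returns an AF direct menu on $\Omega$ itself with revenue at least $\mathrm{OPT}-\varepsilon$.*

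*Proof.* We reduce from the following problem. We are given, in unary, positive integers $N\ge2$, $B$ and $q_1,\dots,q_L$ with $\sum_\ell q_\ell=NB$. We must decide whether the $q_\ell$ can be partitioned into $N$ groups of sum $B$. This is NP-hard because it contains the strongly NP-complete problem 3-Partition [9].

**The instance.** For $j\in[N]$ put $\xi_j=j/N$, and set

$$
Z=\sum_j\xi_j(1-\xi_j)\in[\tfrac14,N],\qquad
\alpha=\frac52-\frac1{2N}\sum_j\xi_j^2\in[2,\tfrac52],
$$

$$
\rho=\frac1{8N^2B},\qquad K=\rho^{-2},\qquad \delta=\frac{\rho^2}{32N}.
$$

The states are $\mathrm{hi},\mathrm{lo},p,z^+,z^-,b_1,\dots,b_N,c_1,\dots,c_L$. States and types are uniformly distributed. For now we allow payoffs outside $[0,1]$, and we sum over states instead of averaging. We normalize at the end.

The actions are *pass*, *act* and *bet*. The payoffs of *act* are as follows, with blank entries equal to zero.

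| type | $\mathrm{hi}$ | $\mathrm{lo}$ | $p$ | $b_j$ | $c_\ell$ |
|---|---|---|---|---|---|
| 1 | $1$ | $-1$ | | | |
| 2 | | $-4$ | $4$ | | |
| 3 | $\sum_j\xi_j/Z$ | | | $-\xi_j/Z$ | |
| 4 | $\alpha$ | | $-8$ | $1/(2N)$ | |
| 5 | | | | $4KB$ | $-4Kq_\ell$ |

Let $v_i$ be the sum, over all states, of type $i$'s positive payoffs from *act*, and let $v=\max_iv_i$. For each type $i\ge2$, *bet* pays $\pm(v-v_i)$ in state $z^\pm$. All remaining payoffs are zero.

Without information, every type's best payoff is $0$. Full information is worth $1$ to type 1 and $v$ to each other type. So the prices in an AF menu sum to at most $T=1+4v$.

**If a partition exists, some AF menu has total price $T$.** Let $E$ send one bit, which equals $1$ with probability

* $1$ in state $\mathrm{hi}$, and $0$ in states $\mathrm{lo},z^+,z^-$;
* $1/4$ in state $p$;
* $\xi_j$ in state $b_j$, and in each state $c_\ell$ with $\ell$ in group $j$.

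Sell $E$ to type 1 at price $1$, and full information to the other types at price $v$. Every type has net payoff $0$. No bundle containing full information is profitable, so it suffices to show that $k\ge1$ copies of $E$ are worth at most $k$ to each type. Betting earns nothing on these copies, because $z^+$ and $z^-$ send the same signals.

* Type 1 earns at most $1$.
* Type 2 earns $4(1-(3/4)^k)\le k$.
* Type 3 earns $\sum_j\xi_j(1-\xi_j^k)/Z\le k$.
* Type 4 earns at most $\alpha+\frac12\le3$, which settles $k\ge3$. For $k\le2$, a string containing a $0$ has probability at least $3/16$ in state $p$, so acting on it earns at most $\frac12-\frac32<0$. Acting on the all-ones string earns at most $3-2=1$ if $k=1$, and exactly $2$ if $k=2$.
* Type 5 earns $0$, because on every string the contribution of $b_j$ cancels that of group $j$.

**If an AF menu on $\Omega$ has total price at least $T-\delta$, a partition exists.** In such a menu, $1-\delta\le t_1\le1$ and every type has net payoff at most $\delta$. Let $y(\omega)$ be the probability that type 1, using his own experiment optimally, chooses *act* in state $\omega$. Then $y(\mathrm{hi})-y(\mathrm{lo})\ge t_1$, so $y(\mathrm{hi})\ge1-\delta$ and $y(\mathrm{lo})\le\delta$.

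For a price of at most $k$, any type can buy $k$ copies of $E_1$ and obtain $k$ conditionally independent bits of mean $y(\omega)$. Hence

$$
\text{no rule based on $k$ such bits earns any type more than } k+\delta. \tag{4}
$$

Write $y_j=y(b_j)$. We apply (4) three times to the rule "act if all bits are $1$, and otherwise pass".

* Type 2 with $k=1$ gives $y(p)\le\frac14+\frac54\delta$. Hence $y(p)^2\le\frac1{16}+\delta$.
* Type 3 with $k=1$ gives $\sum_j\xi_j(1-\delta-y_j)\le Z(1+\delta)$. Hence $\sum_j\xi_jy_j\ge\sum_j\xi_j^2-2N\delta$.
* Type 4 with $k=2$ gives $\alpha(1-2\delta)+\frac1{2N}\sum_jy_j^2-\frac12-8\delta\le2+\delta$. Hence $\sum_jy_j^2\le\sum_j\xi_j^2+28N\delta$.

The last two bounds give $\sum_j(y_j-\xi_j)^2\le32N\delta=\rho^2$. So $|y_j-\xi_j|\le\rho$ for every $j$.

Put each $\ell$ in a group $j$ for which $\xi_j$ is nearest to $y(c_\ell)$. Suppose that some group $j$ has sum at most $B-1$. The function

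$$
\varphi(w)=\max\{0,\ 1-2N|w-\xi_j|\}
$$

is $2N$-Lipschitz, and it vanishes at $y(c_\ell)$ for every $\ell$ outside group $j$.

Let type 5 buy $K$ bits, compute their average $Y$, and act with probability $\varphi(Y)$, passing otherwise. In every state, $\mathbb E|Y-y(\omega)|\le K^{-1/2}=\rho$. So he acts with probability at least $1-4N\rho$ in state $b_j$, and at most $2N\rho$ in each state $c_\ell$ outside group $j$. He therefore earns at least

$$
4K\bigl[B(1-4N\rho)-(B-1)-2N^2B\rho\bigr]\ \ge\ 4K\,(1-4N^2B\rho)\ =\ 2K .
$$

This contradicts (4). So every group has sum at least $B$, and hence exactly $B$.

**Normalization.** Let $H$ be the largest absolute payoff. Map each payoff $h$ to $(H+h)/(2H)\in[0,1]$, and average over states. Dividing prices by $2H|\Omega|$ then matches the AF menus of the two instances. Take $\varepsilon=\delta/(10H|\Omega|)$, so that $1/\varepsilon$ is polynomial in $N$ and $B$. An AF menu on $\Omega$ with revenue at least $\mathrm{OPT}-\varepsilon$ has unnormalized total price at least $T-\delta$ if and only if a partition exists. ∎
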